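\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[text={5.35in,8.3in}]{geometry}

\newcommand{\real}{{\mathbb{R}}}
\newcommand{\integer}{{\mathbb{Z}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\gv}{\nabla^{\mathrm v}}
\newcommand{\gh}{\nabla^{\mathrm h}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[First integrals without conjugate points]{First integrals of geodesic flows without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a closed three-dimensional Riemannian manifold without conjugate points every Killing tensor, of any degree, is parallel. The same holds for every smooth first integral of the geodesic flow whose critical set has measure zero, and such an integral exists only if the universal cover splits off a line. In arbitrary dimension, we show that all $C^1$ first integrals are constant as soon as some asymptotic cone of the fundamental group has a cut point. No assumption is made on the sign of the curvature or on the divergence of geodesics.
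\end{abstract}

\maketitle

\section{Introduction}

A first integral of a geodesic flow that is a homogeneous polynomial in the velocity is called a Killing tensor. Every parallel symmetric tensor is of this kind, and the parallel tensors are determined by the holonomy group. Deciding which closed manifolds carry other Killing tensors is a classical problem of mechanics, see~\cite{Kozlov}. It also arises in tensor tomography, where Killing tensors form the kernel of the symmetrized covariant derivative, see~\cite{DS,PSU}. If the sectional curvature is non-positive, an integral formula of Bochner type shows that all Killing tensors are parallel, see~\cite{DS,HMS}.

It is natural to ask whether the absence of conjugate points is enough for the same conclusion. The integral formula is of no help here, since the curvature may change sign~\cite{Gulliver}. According to the recent preprint~\cite{OpenAI}, there is even a closed three-manifold without conjugate points that admits no metric of non-positive curvature. The answer is known to be positive for tori, which are flat by the theorems of Hopf~\cite{Hopf} and of Burago and Ivanov~\cite{BI}. It is also positive whenever the geodesic flow has a dense orbit. Eberlein~\cite{Eb72} proved that such an orbit exists under the uniform visibility axiom, and this covers the remaining surfaces. In higher dimensions it is not known, to our knowledge, whether a dense orbit exists, even when the fundamental group is word hyperbolic.

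We settle the question in dimension three, for tensors of all degrees and, more generally, for smooth first integrals that are independent of the energy almost everywhere. In every dimension, we prove that there are no non-constant $C^1$ first integrals if an asymptotic cone of the fundamental group has a cut point. This includes all acylindrically hyperbolic fundamental groups. Our main tool is that a first integral is constant on the gradient of each Busemann function, so that its value on a long geodesic segment can be read from the large-scale geometry. In dimension three, only circle bundles over surfaces of higher genus need a further argument. For them we show that the Hamiltonian flow of the integral closes up around the fibers, and we deduce the splitting from a sharp integral inequality. We do not settle the question in dimension four and higher when no asymptotic cone has a cut point, as happens for products and for lattices of higher rank.

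The paper is organized as follows. Section~\ref{secdef} contains the definitions and relates first integrals to Jacobi fields. In Section~\ref{secprev} we state the earlier results that we use. Section~\ref{seclarge} deals with the large-scale behavior of first integrals and contains the result in arbitrary dimension, Theorem~\ref{thmcut}. Section~\ref{secbundle} is devoted to circle bundles. In Section~\ref{secthree} we obtain the classification in dimension three, Theorem~\ref{thmmain}, and discuss its hypotheses by means of examples.

\section{Definition of first integrals and calibrated geodesics}\label{secdef}

\subsection{First integrals and Killing tensors}
In what follows, $M$ is a closed connected smooth Riemannian manifold of dimension $n\geq2$ without conjugate points. Its universal cover is $\tM$, with distance $d$ and deck group $\Gamma$. Any two points of $\tM$ are joined by a unique geodesic, every geodesic of $\tM$ is minimizing, and $d$ is smooth off the diagonal. Objects on $M$ and their lifts are denoted by the same symbol.

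Geodesics have unit speed, and $\gamma_v$ is the geodesic with initial vector $v$. On the unit tangent bundle $\pi:SM\to M$ we have the geodesic flow $g^t$, the contact form $\lambda_v=\langle v,d\pi(\cdot)\rangle$ and the Liouville probability measure $\mu$. For $u\in C^1(SM)$ and $v\in S_xM$, the gradients $\gh u(v)\in T_xM$ and $\gv u(v)\in v^\perp$ are defined by
$$\frac{d}{ds}u(V(s))=\langle\gh u,\dot x(s)\rangle+\Big\langle\gv u,\frac{D}{ds}V(s)\Big\rangle,$$
where $V(s)$ is any unit vector field along a curve $x(s)$.

\begin{definition}
A function $u\in C^1(SM)$ is a first integral if $u\circ g^t=u$ for all $t$. It is parallel if $\gh u=0$, that is, if it is invariant under parallel transport along all curves. It is independent if it is of class $C^\infty$ and $du\neq0$ almost everywhere on $SM$.
\end{definition}

A symmetric tensor field $K$ is a Killing tensor if $u(v)=K(v,\dots,v)$ is a first integral. This integral is parallel if and only if $\nabla K=0$.

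\subsection{Reformulation in terms of Jacobi fields}

\begin{lemma}\label{lemjacobi}
Let $u$ be a first integral and let $\gamma$ be a geodesic. Then $J(t)=\gv u(\dot\gamma(t))$ is a bounded normal Jacobi field, and $J'(t)=-\gh u(\dot\gamma(t))$.
\end{lemma}

\begin{proof}
Both gradients are orthogonal to $\dot\gamma$, and they are bounded since $SM$ is compact. Let $J_0$ be the Jacobi field with initial data $(\gv u,-\gh u)$ at $t=0$. Any normal Jacobi field $Y$ comes from a variation through unit speed geodesics, so $\langle\gh u,Y\rangle+\langle\gv u,Y'\rangle$ does not depend on $t$. The Wronskian $-\langle J_0',Y\rangle+\langle J_0,Y'\rangle$ is constant too, and has the same initial value. For fixed $t$ the normal vectors $Y(t)$ and $Y'(t)$ are arbitrary. Hence $J_0=\gv u$ and $J_0'=-\gh u$ along $\gamma$.
\end{proof}

\subsection{Calibrated geodesics}

\begin{definition}
Let $\beta:\tM\to\real$ be $1$-Lipschitz. A geodesic $\gamma$ is calibrated by $\beta$ if $\beta(\gamma(t))=\beta(\gamma(0))+t$ for all $t\in\real$. We call $\beta$ a front function if every point of $\tM$ lies on a calibrated geodesic.
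\end{definition}

If $\gamma=\gamma_v$ is calibrated by $\beta$ and $x=\gamma(0)$, then for all $T>0$ and $y\in\tM$ we have
\begin{equation}\label{sandwich}
T-d(y,\gamma(T))\leq\beta(y)-\beta(x)\leq d(y,\gamma(-T))-T.
\end{equation}
Taking $T=1$, we find a constant $C$, depending only on $M$, such that
\begin{equation}\label{taylor}
|\beta(\exp_xw)-\beta(x)-\langle v,w\rangle|\leq C|w|^2,\qquad |w|\leq\tfrac12.
\end{equation}
In particular $v=\nabla\beta(x)$, so at most one calibrated geodesic passes through each point. By~\eqref{taylor}, a front function is both semiconcave and semiconvex. It is therefore of class $C^{1,1}$, and its gradient lines are the calibrated geodesics.

\begin{example}
The Busemann functions of $v\in S\tM$ are
$$\beta_v^+(y)=\lim_{T\to\infty}\big(T-d(y,\gamma_v(T))\big),\qquad
\beta_v^-(y)=\lim_{T\to\infty}\big(d(y,\gamma_v(-T))-T\big).$$
They calibrate $\gamma_v$. They are front functions, because any limit of the complete geodesics through $y$ and $\gamma_v(\pm T)$, suitably oriented, is calibrated by $\beta_v^\pm$; compare~\cite{Esch}. By~\eqref{sandwich}, every $1$-Lipschitz function $\beta$ that calibrates $\gamma_v$ satisfies
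\begin{equation}\label{between}
\beta_v^+\leq\beta-\beta(\pi v)\leq\beta_v^-.
\end{equation}
\end{example}

\section{Previous results on tori and on fundamental groups}\label{secprev}

\subsection{Tori and solvable groups}
The first result is due to Hopf~\cite{Hopf} for $n=2$ and to Burago and Ivanov~\cite{BI} in general.

\begin{theorem}\label{thmBI}
A Riemannian torus without conjugate points is flat.
\end{theorem}

On a flat torus almost every direction gives dense geodesics. Hence a first integral is invariant under translations, which means that it is parallel.

The second result was proved by Croke and Schroeder~\cite{CS} for analytic metrics. For smooth metrics see~\cite{Leb,IK}.

\begin{theorem}\label{thmsolv}
Every finitely generated solvable subgroup of the fundamental group of a closed manifold without conjugate points is virtually abelian.
\end{theorem}

\subsection{Asymptotic cones and three-manifolds}
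Fix a point $o\in\tM$, a non-principal ultrafilter $\omega$ and numbers $r_j\to\infty$. The corresponding asymptotic cone of $\tM$ consists of the sequences $(x_j)$ for which $d(o,x_j)/r_j$ is bounded. The distance is $\lim_\omega d(x_j,y_j)/r_j$, and sequences at distance zero are identified. This is a homogeneous geodesic metric space, bi-Lipschitz homeomorphic to the corresponding cone of $\Gamma$ with a word metric. A cut point is a point whose complement is disconnected. All asymptotic cones of a finitely generated acylindrically hyperbolic group have cut points, see~\cite{Sisto,DMS}.

Minasyan and Osin~\cite{MO} deduced from geometrization that the fundamental group of a compact orientable irreducible three-manifold is acylindrically hyperbolic, unless it is virtually polycyclic or the manifold is Seifert fibered. Together with the structure of Seifert manifolds~\cite{Scott}, this gives the following.

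\begin{theorem}\label{thmthree}
A closed orientable irreducible three-manifold has at least one of the following properties.
\begin{itemize}
\item[(a)] Its fundamental group is virtually polycyclic.
\item[(b)] It is finitely covered by an oriented circle bundle over a closed oriented surface of genus at least two.
\item[(c)] The asymptotic cones of its fundamental group have cut points.
\end{itemize}
\end{theorem}

\section{First integrals at large scale}\label{seclarge}

\subsection{First integrals and front functions}
The next statement is related to the fact that commuting Tonelli Hamiltonians on a compact manifold have the same weak KAM solutions, see~\cite{CZ,Zav}. Its proof is a version of the classical observation that a bounded Jacobi field is both stable and unstable, see~\cite{Eb73}.

\begin{proposition}\label{propfront}
Let $u$ be a first integral and let $\beta$ be a front function. Then $u(\nabla\beta)$ is constant on $\tM$. Moreover, at each point where $\nabla\beta$ is differentiable, the Hessian $B$ of $\beta$ satisfies
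\begin{equation}\label{hess}
B\,\gv u(\nabla\beta)=-\gh u(\nabla\beta).
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be such a point, let $v=\nabla\beta(x)$, and let $J$ be the Jacobi field of Lemma~\ref{lemjacobi} along $\gamma_v$. The operator $B$ is symmetric and $Bv=0$. Denote by $I$ the index form on $[-T,0]$. By~\eqref{sandwich} and the second variation formula,
$$\langle BY(0),Y(0)\rangle\leq I(Y,Y)$$
for every piecewise smooth normal field $Y$ with $Y(-T)=0$.

Fix $w\perp v$ and a normal field $W$, supported in $[-1,0]$, with $W(0)=w$. Let $\eta$ be the continuous function that vanishes at $-T$, is affine on $[-T,-1]$ and equals $1$ on $[-1,0]$. Integration by parts gives
$$I(\eta J,\eta J)=\langle J'(0),J(0)\rangle+\int_{-T}^0\eta'^2|J|^2dt,\qquad I(\eta J,W)=\langle J'(0),w\rangle.$$
Since $J$ is bounded, the integral tends to zero as $T\to\infty$. With $Y=\eta J+\varepsilon W$ we obtain, at $t=0$,
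$$\langle B(J+\varepsilon w),J+\varepsilon w\rangle\leq\langle J',J\rangle+2\varepsilon\langle J',w\rangle+O(\varepsilon^2).$$
The same argument on $[0,T]$, with the other half of~\eqref{sandwich}, gives the opposite inequality. Comparing the terms linear in $\varepsilon$, we get $BJ(0)=J'(0)$, which is~\eqref{hess}.

The function $u(\nabla\beta)$ is locally Lipschitz. At almost every point its gradient is $\gh u+B\,\gv u=0$, so it is constant.
\end{proof}

\begin{corollary}\label{corvalues}
A first integral takes all of its values on each sphere $S_xM$. If it is given by a Killing tensor, then it is either constant or independent.
\end{corollary}

\begin{proof}
The first claim follows from $u(v)=u(\nabla\beta_v^+(x))$. If $u$ is given by a Killing tensor and is not constant, then its restriction to each sphere is analytic and non-constant. Hence $\gv u\neq0$ almost everywhere.
\end{proof}

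\subsection{Almost straight broken geodesics}
For distinct points $x,y\in\tM$, let $u[x,y]$ be the value of $u$ on the geodesic from $x$ to $y$. Choose $C_u$ such that $|u(v)-u(w)|\leq C_u|v-w|$ for all unit vectors $v,w$ with the same base point.

\begin{lemma}\label{lemexcess}
Let $x_0\neq x_1$ and $x_2\neq x_3$ be points of $\tM$, and define their excess by
$$e=d(x_0,x_1)+d(x_1,x_2)+d(x_2,x_3)-d(x_0,x_3).$$
Then
$$\big|u[x_0,x_1]-u[x_2,x_3]\big|\leq C_u\left(\sqrt{\frac{2e}{d(x_0,x_1)}}+\sqrt{\frac{2e}{d(x_2,x_3)}}\right).$$
\end{lemma}

\begin{proof}
Take a Busemann function $\beta$ with $\beta(x_3)-\beta(x_0)=d(x_0,x_3)$, and let $a$ be the constant value of $u(\nabla\beta)$. Along the broken geodesic $\sigma$ through the four points,
$$\frac12\int|\dot\sigma-\nabla\beta|^2dt=\int\big(1-\langle\dot\sigma,\nabla\beta\rangle\big)dt=e.$$
Thus $|\dot\sigma-\nabla\beta|^2\leq2e/d(x_0,x_1)$ at some point of the first segment. This gives $|u[x_0,x_1]-a|\leq C_u\sqrt{2e/d(x_0,x_1)}$. The last segment is treated in the same way.
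\end{proof}

\begin{theorem}\label{thmcut}
Let $M$ be a closed manifold of dimension $n\geq2$ without conjugate points. If some asymptotic cone of $\pi_1(M)$ has a cut point, then every $C^1$ first integral on $SM$ is constant. In particular, every Killing tensor is a constant multiple of a power of the metric.
\end{theorem}

\begin{proof}
Let $X$ be the corresponding cone of $\tM$. By homogeneity, its base point $o$ is a cut point. Suppose that $(x_j)$ and $(y_j)$ lie in different components of $X\setminus\{o\}$. A geodesic of $X$ between them passes through $o$, so
$$\lim_\omega\frac{d(x_j,o)+d(o,y_j)-d(x_j,y_j)}{r_j}=0,$$
while $d(x_j,o)/r_j$ and $d(o,y_j)/r_j$ have positive limits. Lemma~\ref{lemexcess} gives
$$\lim_\omega u[x_j,o]=\lim_\omega u[o,y_j].$$

Fix two points $(x_j)$ and $(x_j')$ in different components. For $w\in S_o\tM$, the point $(\gamma_w(r_j))$ is separated by $o$ from at least one of them. Therefore $u(w)$ equals $\lim_\omega u[x_j,o]$ or $\lim_\omega u[x_j',o]$. Since the sphere $S_o\tM$ is connected, $u$ is constant on it. By Corollary~\ref{corvalues}, $u$ is constant.
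\end{proof}

\section{First integrals on circle bundles over surfaces}\label{secbundle}

In this section $M$ is an oriented circle bundle over a closed oriented surface of genus at least two. The metric is any metric without conjugate points, and $u$ is an independent first integral. The fiber defines a central element $z\in\Gamma$ of infinite order, and $\Gamma/\langle z\rangle$ is the fundamental group of the surface.

\begin{theorem}\label{thmbundle}
Under these assumptions $M$ has a parallel unit vector field $\xi$, and $u(v)$ is a function of $\langle\xi,v\rangle$.
\end{theorem}

\subsection{The momentum of a geodesic}
We first recall the construction of $\xi$, see~\cite{IK}. The function $d(x,zx)$ is smooth and $\Gamma$-invariant. At a critical point $x$, the geodesic through $x$ and $zx$ is translated by $z$, so $d(x,zx)=\lim_k d(x,z^kx)/k$. This limit does not depend on $x$. Hence the maximum and the minimum of $d(x,zx)$ coincide, and every point is critical. We rescale the metric so that $d(x,zx)=1$.

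Let $\xi(x)$ be the unit vector pointing from $x$ to $zx$. It defines a smooth vector field on $M$. The Busemann function $b=\beta^+_{\xi(o)}$ satisfies $b\circ z=b+1$. Therefore it calibrates all the geodesics $\gamma_{\xi(x)}$, and $\nabla b=\xi$. We write
$$h(v)=\langle\xi,v\rangle=db(v).$$
Our goal is to show that $h$ is a first integral. We will compare it with a quantity that is invariant by definition, taken from Mather's theory of minimizing orbits~\cite{Mather}.

\begin{definition}\label{defmom}
A number $c\in[-1,1]$ is a momentum of $v\in S\tM$ if
\begin{equation}\label{mom}
d(\gamma_v(s),z^k\gamma_v(t))\geq t-s+ck\qquad\text{for all }s,t\in\real,\ k\in\integer.
\end{equation}
The set of vectors with momentum $c$ is denoted by $\Lambda_c$.
\end{definition}

Condition~\eqref{mom} is closed in $(v,c)$ and convex in $c$. It is invariant under $g^t$ and, since $z$ is central, under $\Gamma$. So we may also regard $\Lambda_c$ as a subset of $SM$. For $v\in\Lambda_c$, the formula
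\begin{equation}\label{equiv}
\beta_{v,c}(y)=\inf_{s\in\real,\,k\in\integer}\big(d(\gamma_v(s),z^ky)+s-ck\big)
\end{equation}
defines a $1$-Lipschitz function with $\beta_{v,c}(\gamma_v(t))=t$ and $\beta_{v,c}\circ z=\beta_{v,c}+c$.

Let $\hM=\tM/\langle z\rangle$. The surface group acts on $\hM$ properly and cocompactly, so $\hM$ is Gromov hyperbolic and its boundary is a circle. For $|c|<1$ and a curve $\sigma$ in $\hM$, put
$$L_c(\sigma)=\operatorname{length}(\sigma)-c\int_\sigma db.$$
This quantity lies between $1-|c|$ and $1+|c|$ times the length, and its minimizers are geodesics because $db$ is closed. Condition~\eqref{mom} means that every segment of the projection of $\gamma_v$ to $\hM$ minimizes $L_c$. We call such a projection a {\it $c$-line}.

The $c$-lines are quasi-geodesics, with constants that are locally uniform in $c\in(-1,1)$. The stability of quasi-geodesics~\cite[Chapter III.H]{BH} has the following consequences.
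\begin{itemize}
\item A $c$-line has two distinct endpoints at infinity. Every ordered pair of distinct boundary points is joined by a $c$-line, obtained as a limit of minimizing segments.
\item Two $c$-lines with the same forward (or backward) endpoint have forward (or backward) halves at finite Hausdorff distance.
\item Two $c$-lines with the same pair of endpoints are at Hausdorff distance at most $D(c)$, where $D$ is locally bounded.
\end{itemize}

\begin{lemma}\label{lemmom}
The following statements hold.
\begin{itemize}
\item[(a)] Every unit vector has a momentum.
\item[(b)] There is $\varepsilon_0>0$ such that $1\mp c\geq\varepsilon_0(1\mp h(v))$ for all $v\in\Lambda_c$.
\item[(c)] The integral $u$ has a constant value $\varphi(c)$ on each $\Lambda_c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Recurrent vectors are dense in $SM$, so it is enough to consider a recurrent $v$. Let $\gamma=\gamma_v$ and
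$$m(k)=\inf_{s,t}\big(d(\gamma(s),z^k\gamma(t))-t+s\big).$$
Then $m(0)=0$ and $|m(k)|\leq|k|$. Choose pairs $(s_1,t_1)$ and $(s_2,t_2)$ that almost realize $m(k)$ and $m(l)$. Since $v$ is recurrent and $z$ is central, we can shift the second pair so that $s_2\geq t_1$. The triangle inequality through $z^k\gamma(t_1)$ and $z^k\gamma(s_2)$ then gives $m(k+l)\leq m(k)+m(l)$. Hence $0\leq l\,m(k)+k\,m(-l)$ for all $k,l>0$. Any number between $\sup_{l>0}(-m(-l)/l)$ and $\inf_{k>0}m(k)/k$ is a momentum of $v$.

(b) The points $\gamma_v(-1)$, $\gamma_v(0)$ and $z^{\pm1}\gamma_v(0)$ form a hinge with sides of length one, whose direction jumps from $v$ to $\pm\xi$. The curvature is bounded below, so~\eqref{mom} and Toponogov's theorem give
$$1\pm c\leq d(\gamma_v(-1),z^{\pm1}\gamma_v(0))\leq2-\varepsilon_0(1\mp h(v)).$$

(c) By (b), $\Lambda_{\pm1}$ is the graph of $\pm\xi$, and Proposition~\ref{propfront} applies to $\pm b$. Let $|c|<1$, and let $\gamma_1,\gamma_2$ be lifts of $c$-lines with the same forward endpoint. For large $T$ there are $T'>0$ and $k\in\integer$ with $d(\gamma_1(T),z^k\gamma_2(T'))=O(1)$. Consider the points
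$$x_0=\gamma_1(0),\quad x_1=\gamma_1(T),\quad x_2=z^k\gamma_2(T'),\quad x_3=z^k\gamma_2(T'+T).$$
In $\hM$, the segments $\gamma_1|_{[0,T]}$ and $\gamma_2|_{[0,T']}$ are minimizers whose endpoints are at bounded distance. So their values of $L_c$ differ by $O(1)$. It follows that $L_c$ of the broken geodesic $x_0x_1x_2x_3$ is $L_c(\gamma_2|_{[0,T'+T]})+O(1)$. By the minimality of $\gamma_2$, this exceeds $L_c$ of the geodesic $x_0x_3$ by at most $O(1)$. The integral of $db$ is the same along both curves, so the excess of the four points is bounded. Letting $T\to\infty$ in Lemma~\ref{lemexcess}, we see that $u$ has the same value on $\gamma_1$ and $\gamma_2$.

By reversing time, the same is true for $c$-lines with a common backward endpoint. Since all pairs of distinct endpoints occur, $u$ is constant on $\Lambda_c$.
\end{proof}

\subsection{The flow of the integral}
Let $\psi^s$ be the Hamiltonian flow of the function $|v|\,u(v/|v|)$. It preserves $SM$, where it is given by
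$$\dot x=u\,v+\gv u,\qquad\frac{D}{ds}v=-\gh u.$$
It commutes with $g^t$, and it preserves $\lambda$ because its Hamiltonian is homogeneous of degree one. We obtain an action $\Psi^{t,s}=g^t\circ\psi^s$ of $\real^2$ that preserves $u$, $\lambda$ and $\mu$.

Let $\mathcal R$ be the set of regular values of $u$ other than $\varphi(\pm1)$, and put $\mathcal O=u^{-1}(\mathcal R)$. By Sard's theorem and the independence of $u$, the open set $\mathcal O$ has full measure. For $v\in S\tM$, write
$$O(v)=\{\pi\Psi^{t,s}v\ |\ t,s\in\real\}\subset\tM.$$

\begin{lemma}\label{lemplane}
Let $v\in S\tM$ have momentum $c$.
\begin{itemize}
\item[(a)] For all $t,s\in\real$, we have
\begin{equation}\label{action}
\beta_{v,c}(\pi\Psi^{t,s}v)=t+s\,u(v).
\end{equation}
In particular, each vector $z^k\Psi^{t,s}v$ is tangent to a geodesic calibrated by $\beta_{v,c}$, and lies in $\Lambda_c$.
\item[(b)] If $v\in\mathcal O$, then $(t,s)\mapsto\pi\Psi^{t,s}v$ is a proper embedding, and $O(v)$ separates $\tM$ into two components. The $c$-lines of $v$ and of $\psi^sv$ are at Hausdorff distance at most $D(c)$.
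\item[(c)] If $v\in\mathcal O$, then $c$ is the only momentum of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\beta$ be a front function and let $a$ be the value of $u(\nabla\beta)$. Consider the Lipschitz vector field $a\nabla\beta+\gv u(\nabla\beta)$. Almost every trajectory $x(s)$ of this field is, for almost all $s$, at a point where $\nabla\beta$ is differentiable. For such a trajectory, \eqref{hess} shows that $\nabla\beta(x(s))$ is an orbit of $\psi^s$. By continuity this holds for all trajectories. Thus the graph of $\nabla\beta$ is invariant under $\Psi$, and $\beta$ grows at rate $a$ along $\psi^s$.

Applying this to $\beta_v^\pm$, we get $\beta_v^\pm(\pi\Psi^{t,s}v)=t+s\,u(v)$, and~\eqref{action} follows from~\eqref{between}. Finally, any geodesic calibrated by $\beta_{v,c}$ satisfies~\eqref{mom}.

(b) Take $\beta=\beta_v^+$ and $P=\beta^{-1}(0)$. The gradient flow identifies $\tM$ with $P\times\real$. So the $C^{1,1}$ surface $P$ is contractible, and hence is a plane. The Lipschitz vector field $\gv u(\nabla\beta)$ is tangent to $P$, and its flow is the projection of $\Psi^{-as,s}$, where $a=u(v)$. A zero of this field would give a fixed point of $\Psi^{-as,s}$, that is, a critical point of $u$ on the level $a$. There is no such point. By the Poincar\'e--Bendixson theorem, each trajectory is a properly embedded line in $P$. The set $O(v)$ is the product of such a line with $\real$, which proves the first assertion.

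Next, $|c|<1$ because $u(v)\neq\varphi(\pm1)$. The flow $\psi^s$ moves base points with bounded speed and commutes with $g^t$. Hence the $c$-lines of $v$ and $\psi^sv$ have the same endpoints.

(c) Let $c'$ be another momentum of $v$. By (b), there are points of $O(v)\cap P$ going to infinity, and each of them is within distance $D(c)$ of some point $z^k\gamma_v(\tau)$. Both $\beta_{v,c}$ and $\beta_{v,c'}$ vanish on $O(v)\cap P$ by~\eqref{action}. Therefore $\tau+ck$ and $\tau+c'k$ remain bounded while $|\tau|+|k|\to\infty$. This forces $c=c'$.
\end{proof}

We thus have a function $c:\mathcal O\to(-1,1)$ with $u=\varphi\circ c$. It is continuous, since its graph is closed. Each component $\mathcal O_i$ of $\mathcal O\subset SM$ is fibered by $u$ over an interval $I_i$, with compact connected fibers $N_i(a)$. For all but countably many $a$, the set $\varphi^{-1}(a)$ contains no interval, and then $c$ is constant on $N_i(a)$. By continuity, $c$ is constant on every $N_i(a)$. Hence
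$$c=\chi_i(u)\quad\text{on }\mathcal O_i,$$
where $\chi_i$ is continuous. Since $\varphi(\chi_i(a))=a$, the function $\chi_i$ is strictly monotone.

The proof of the following lemma is postponed to Subsection~\ref{proofclosed}.

\begin{lemma}\label{lemclosed}
For almost every $v\in S\tM$ there are $t,s\in\real$ and an integer $k>0$ such that $\Psi^{t,s}v=z^kv$.
\end{lemma}

Let $\mu_a$ be the smooth measures on the regular levels of $u$ defined by $d\mu=d\mu_a\,da$. They are invariant under $\Psi$.

\begin{lemma}\label{lemmean}
For almost every $a\in I_i$, the derivative $\chi_i'(a)$ exists and
\begin{equation}\label{mean}
\chi_i'(a)\int_{N_i(a)}\langle\xi,\gv u\rangle\,d\mu_a=\int_{N_i(a)}(1-ch)\,d\mu_a.
\end{equation}
\end{lemma}

\begin{proof}
Choose $a$ such that the conclusion of Lemma~\ref{lemclosed} holds $\mu_a$-almost everywhere over $N_i(a)$, and let $v$ be a vector for which it holds. The map $\Phi=z^{-k}\circ\Psi^{t,s}$ fixes $v$ and preserves $\lambda$. For $w$ close to $v$, we apply~\eqref{action} and~\eqref{taylor} to the function $\beta_{w,c(w)}$ and obtain
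$$t+s\,u(w)-k\,c(w)=\big\langle w,\exp_{\pi w}^{-1}(\pi\Phi w)\big\rangle+O(\operatorname{dist}(v,w)^2).$$
The first term on the right is a smooth function of $w$. It vanishes at $v$, and its differential there is $\Phi^*\lambda-\lambda=0$. It follows that $\chi_i'(a)$ exists and
$$s=k\,\chi_i'(a),\qquad t=k\big(\chi_i(a)-a\chi_i'(a)\big).$$

In particular, the flow $\tau\mapsto\Psi^{\tau t/k,\tau s/k}$ on $N_i(a)$ does not depend on the choice of $v$. It moves base points with velocity $c\,v+\chi_i'(a)\gv u$. Almost every orbit is periodic, and along its lift $b$ increases by $k$ in time $k$. So the time average of $ch+\chi_i'(a)\langle\xi,\gv u\rangle$ equals $1$ almost everywhere. Birkhoff's theorem gives~\eqref{mean}.
\end{proof}

\subsection{Proof of Theorem \ref{thmbundle}}
The idea of detecting a parallel vector field by an integral comparison on the unit tangent bundle goes back to Croke and Kleiner~\cite{CK}. They assume that the geodesic flow is conjugate to that of a manifold with such a field. Here Lemma~\ref{lemmean} takes the place of the conjugacy.

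\medskip
\noindent{\it Step 1: The flux through a level of the momentum.}
For $\theta\in[-1,1]$, define
$$\Omega_\theta=\bigcup_{c\geq\theta}\Lambda_c\subset SM,\qquad V(\theta)=\int_{\Omega_\theta}h\,d\mu.$$
Let $\epsilon_i=1$ if $\chi_i$ is increasing and $\epsilon_i=-1$ otherwise, and put
$$F_i(a)=\epsilon_i\int_{N_i(a)}\langle\xi,\gv u\rangle\,d\mu_a.$$
The right-hand side of~\eqref{mean} is positive, so the continuous functions $F_i$ are non-negative.

Suppose that $\theta\in c(\mathcal O)$. Then $\Lambda_\theta$ lies in the level $\varphi(\theta)\in\mathcal R$, so it is a finite union of components of that level. The closed sets $\Omega_\theta$ and $\bigcup_{c\leq\theta}\Lambda_c$ cover $SM$, and they meet exactly in $\Lambda_\theta$ because~\eqref{mom} is convex in $c$. Since the functions $\chi_i$ are strictly monotone, $\Omega_\theta$ is a domain with smooth boundary $\Lambda_\theta$. The vertical vector field $\gv h=\xi-hv$ has divergence $-2h$. The divergence theorem gives
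\begin{equation}\label{flux}
2V(\theta)=\sum_{i:\ \theta\in\chi_i(I_i)}F_i(\chi_i^{-1}(\theta))\geq0.
\end{equation}

The function $V$ is continuous, since $\mathcal O$ has full measure and the levels of $c$ in $\mathcal O$ have measure zero. It vanishes at $\pm1$ and is constant on every interval that is disjoint from $c(\mathcal O)$. Hence $V\geq0$ on all of $[-1,1]$.

\medskip
\noindent{\it Step 2: An integral inequality.}
Let $\rho\geq0$ be a bounded Borel function on $[-1,1]$, and let $G(\theta)=\int_0^\theta\rho$. We claim that
\begin{equation}\label{ineq}
\int_{SM}\rho(c)(1-ch)\,d\mu\leq2\int_{SM}G(c)\,h\,d\mu.
\end{equation}
Indeed, by~\eqref{mean}, the change of variables inequality for monotone functions, and~\eqref{flux},
\begin{align*}
\int_{SM}\rho(c)(1-ch)\,d\mu&=\sum_i\int_{I_i}\rho(\chi_i(a))\,F_i(a)\,|\chi_i'(a)|\,da\\
&\leq\sum_i\int_{\chi_i(I_i)}\rho(\theta)\,F_i(\chi_i^{-1}(\theta))\,d\theta\leq2\int_{-1}^1\rho(\theta)V(\theta)\,d\theta.
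\end{align*}
By Fubini's theorem, the last integral equals $\int(G(c)-G(-1))\,h\,d\mu$. Since $\int h\,d\mu=0$, this proves~\eqref{ineq}.

\medskip
\noindent{\it Step 3: Comparison of $c$ and $h$.}
Consider the function
$$f(r)=\frac{2r^2-1}{\sqrt{1-r^2}}=-\frac{d}{dr}\Big(r\sqrt{1-r^2}\Big),\qquad|r|<1.$$
The function $h$ is uniformly distributed on $[-1,1]$, as is any coordinate function on the round two-sphere. Hence $f(h)$ is integrable and $\int f(h)\,d\mu=0$. We have $f''(r)=3(1-r^2)^{-5/2}>0$, and the tangent line to $f$ at $\theta$ is
$$\ell_\theta(r)=\frac{2\theta r}{\sqrt{1-\theta^2}}-\frac{1-\theta r}{(1-\theta^2)^{3/2}}.$$

Fix $0<\kappa<1$. In~\eqref{ineq}, take $\rho(\theta)=(1-\theta^2)^{-3/2}$ for $|\theta|\leq\kappa$, and $\rho=0$ elsewhere. Then $G(\theta)=\theta/\sqrt{1-\theta^2}$ for $|\theta|\leq\kappa$, and we get
$$0\leq\int_{\{|c|\leq\kappa\}}\ell_c(h)\,d\mu+\frac{2}{\sqrt{1-\kappa^2}}\,\mu\{|c|>\kappa\}.$$
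By Lemma~\ref{lemmom}(b), $\mu\{|c|>\kappa\}\leq(1-\kappa)/\varepsilon_0$. Therefore
$$\int_{\{|c|\leq\kappa\}}\big(f(h)-\ell_c(h)\big)\,d\mu\leq\int_{\{|c|\leq\kappa\}}f(h)\,d\mu+O(\sqrt{1-\kappa}),$$
and the right-hand side tends to zero as $\kappa\to1$. The integrand on the left is non-negative, and it vanishes only where $h=c$. We conclude that $h=c$ almost everywhere.

Since $c$ is invariant under the geodesic flow, so is the continuous function $h$. Its derivative along the flow is $\operatorname{Hess}b\,(v,v)$, so $\xi=\nabla b$ is parallel. Finally, condition~\eqref{mom} is closed, so every $v$ lies in $\Lambda_{h(v)}$. Thus $u=\varphi(h)$. \qed

\subsection{Proof of Lemma \ref{lemclosed}}\label{proofclosed}
We show first that almost every orbit is recurrent modulo $z$, and then that a recurrent orbit closes up.

\medskip
\noindent{\it Step 1: Recurrence.}
We claim that almost every $v\in S\tM$ lying over $\mathcal O$ has the following property. For each integer $q\geq1$ there are $t_j\in\real$, $s_j\to\infty$ and $k_j\in q\integer$ such that
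\begin{equation}\label{recur}
z^{k_j}\Psi^{t_j,s_j}v\to v.
\end{equation}

We work in the unit tangent bundle of $\tM/\langle z^q\rangle$, with the lifted measure $\mu$. Let $U$ be an open set whose closure is compact and lies over $\mathcal O$. Let $s_0$ be a positive integer, and define
$$E=\{v\in U\ |\ \Psi^{t,s}v\notin U\text{ for all }t\in\real,\ s\geq s_0\}.$$
It is enough to prove that $\mu(E)=0$, since $U$ can be taken from a countable basis.

Put $E_j=\psi^{js_0}E$ and $A_j=\bigcup_{t\in\real}g^tE_j$ for $j\geq0$. By the definition of $E$, the sets $A_j$ are pairwise disjoint. The geodesics through $U$ are uniform quasi-geodesics, so each of them spends time at most $T_0$ in $U$, for some constant $T_0$. As the flows commute, every geodesic spends time at most $T_0$ in $E_j$. By Lemma~\ref{lemplane}(b), there is a compact set $K$, independent of $j$, in which every geodesic through $E_j$ spends time at least $1$. The invariance of $\mu$ gives
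\begin{align*}
\mu(E)=\mu(E_j)&\leq\int_{E_j}\int_\real\mathbf 1_K(g^tv)\,dt\,d\mu(v)\\
&=\int_K\int_\real\mathbf 1_{E_j}(g^{-t}w)\,dt\,d\mu(w)\leq T_0\,\mu(K\cap A_j).
\end{align*}
Since $\sum_j\mu(K\cap A_j)\leq\mu(K)<\infty$, we get $\mu(E)=0$.

\medskip
\noindent{\it Step 2: Closing.}
Let $v$ have property~\eqref{recur}, and write $x=\pi v$, $O=O(v)$ and $\beta=\beta_{v,c(v)}$. By Lemma~\ref{lemplane}(a), all vectors $w=z^k\Psi^{t,s}v$ are tangent to geodesics calibrated by $\beta$. So each of them is determined by its base point. If $z^kO$ meets $O$ for some $k\neq0$, it follows that $z^kv$ lies in the orbit of $v$. This is the assertion of the lemma, after changing the signs of $t,s,k$ if necessary. We assume from now on that the planes $z^kO$ are pairwise disjoint, and derive a contradiction.

Orient each plane $z^kO$ at the point $\pi w$ by the pair $(w,\gv u(w))$. Let $O^+$ and $O^-$ be the components of $\tM\setminus O$ on the positive and on the negative side of $O$. Since $z$ preserves the orientation of $\tM$, the positive side of $z^kO$ is $z^kO^+$.

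The set of vectors tangent to calibrated geodesics is closed, and its only element over $x$ is $v$. Hence $w$ is close to $v$ whenever $\pi w$ is close to $x$. We can therefore choose a short compact arc $\sigma$, with $x$ in its interior, that crosses every plane $z^kO$ transversally and in the positive direction at each common point. Each plane separates $\tM$, so it meets $\sigma$ at most once.

Apply~\eqref{recur} with $q=1$. For large $j$ we have $k_j\neq0$, because $O$ is properly embedded, and $z^{k_j}O$ meets $\sigma$. So $\sigma$ crosses both of the disjoint planes $O$ and $z^{k_j}O$, once and positively. The plane that is crossed first lies on the negative side of the other. Hence the closed positive side of the second plane lies in the open positive side of the first. For $p=k_j$ or $p=-k_j$ this means that
$$z^p\,\overline{O^+}\subset O^+,\qquad\text{and consequently}\qquad z^{-p}\,\overline{O^-}\subset O^-.$$
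All the planes $z^{lp}O$ with $l\neq0$ are then contained in the closed set $z^p\,\overline{O^+}\cup z^{-p}\,\overline{O^-}$, which does not contain $x$. This contradicts~\eqref{recur} with $q=|p|$. \qed

\section{The classification in dimension three}\label{secthree}

\subsection{Killing tensors of all degrees}

\begin{theorem}\label{thmmain}
Let $M$ be a closed three-dimensional Riemannian manifold without conjugate points.
\begin{itemize}
\item[(a)] Every independent first integral of the geodesic flow is parallel. If such an integral exists, then $\tM$ is the Riemannian product of a surface and a line.
\item[(b)] Every Killing tensor on $M$, of any degree, is parallel. If $\tM$ does not split off a line, then the only Killing tensors are the constant multiples of the powers of the metric.
\end{itemize}
\end{theorem}

\begin{proof}
The hypotheses and the conclusions of (a) are not affected by passing to a finite cover, so we may assume that $M$ is orientable. Since $\tM$ is diffeomorphic to $\real^3$, the manifold $M$ is aspherical and irreducible. Let $u$ be an independent first integral. It is not constant, so Theorem~\ref{thmcut} excludes case (c) of Theorem~\ref{thmthree}.

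In case (a) of that theorem, $\Gamma$ is virtually abelian by Theorem~\ref{thmsolv}. Then $M$ is finitely covered by a three-torus, which is flat by Theorem~\ref{thmBI}, and $u$ is parallel. In case (b), Theorem~\ref{thmbundle} gives a parallel unit vector field $\xi$ on a finite cover, such that $u$ is a function of $\langle\xi,v\rangle$. So $u$ is parallel, and $\tM$ splits by the de Rham theorem.

Part (b) follows from part (a) and Corollary~\ref{corvalues}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\Sigma$ be a closed surface of genus at least two with any metric without conjugate points, and let $M=\Sigma\times S^1$. The component $h$ of the velocity along the circle is an independent first integral, so the alternative in Theorem~\ref{thmmain} does occur. The restricted holonomy group is $\mathrm{SO}(2)$. Hence the Killing tensors of $M$ are exactly the homogeneous polynomials in the velocity generated by $h$ and the metric.
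\end{example}

\begin{example}
The absence of conjugate points cannot be dropped. Let $f_1$ and $f_2$ be positive non-constant periodic functions, and consider the metric
$$(f_1(x_1)+f_2(x_2))(dx_1^2+dx_2^2)+dx_3^2$$
on the three-torus. In terms of the momenta $p_i$, it has Liouville's quadratic integral $(f_2p_1^2-f_1p_2^2)/(f_1+f_2)$. The corresponding Killing tensor has eigenvalues $f_2$, $-f_1$ and $0$, so it is not parallel.
\end{example}

\begin{remark}
Sections~\ref{secdef} and~\ref{seclarge} are valid in all dimensions. The proof of Theorem~\ref{thmbundle} is not, since Lemmas~\ref{lemplane} and~\ref{lemclosed} use that the surfaces $O(v)$ have codimension one. The methods of this paper do not decide whether all Killing tensors are parallel for a metric without conjugate points on, for instance, a product of two surfaces of higher genus.
\end{remark}

\end{document}
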